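# Self-trapping and chaos in fully connected nonlinear networks beyond the symmetric solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete nonlinear Schrödinger equation on a fully connected network of $N$ sites has an exact localized solution, with a hyperbolic and a trigonometric transition. We remove the permutation symmetry on which that solution rests. For every $N\ge3$ and every nonlinearity $\chi\neq0$ we determine exactly which initial conditions are self-trapped robustly against perturbations. A single-site excitation is so trapped if and only if $\chi<\chi_c(N)$ or $\chi>4$. We prove that the network is not meromorphically integrable, although the linearized motion around the exact solution can be solved at $\chi=N$. The trigonometric solution is linearly stable for all $N\ge5$. For $N\ge15$ the hyperbolic transition is chaotic, and infinitely many symmetry-breaking instabilities accumulate on it.

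## I. Introduction

An excitation placed on one site of a fully connected network sees all other sites as equivalent. Its evolution under the discrete nonlinear Schrödinger (DNLS) equation therefore reduces to two amplitudes and can be solved exactly. Any disorder, or any error in the preparation, destroys this reduction. We ask what becomes of the solution and its transitions when all $N$ amplitudes are free.

With the scaling of Ref. [1] the equation is

$$i\dot\psi_n=\sum_{m\ne n}\psi_m-\chi|\psi_n|^2\psi_n,\qquad \sum_n|\psi_n|^2=1,$$

where the dot denotes $d/d\tau$. We take $N\ge3$ and $\chi\ne0$, and write $g=-\chi$, $M=N-1$ and $S=\sum_m\psi_m$. After a global phase rotation,

$$i\dot\psi_n=S+g|\psi_n|^2\psi_n,\qquad H=|S|^2+\frac g2\sum_n|\psi_n|^4, \tag{1}$$

where $H$ is the conserved energy. We identify states that differ by a global phase, which leaves $N-1$ degrees of freedom.

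## II. Review of earlier literature

Eilbeck, Lomdahl and Scott [2] studied the stationary states of Eq. (1), and Kenkre and Campbell [3] solved the dimer. The symmetric dynamics of the trimer and the $N$-mer was obtained by Molina and Tsironis [4] and by Andersen and Kenkre [5]. Molina [6] computed the critical nonlinearity.

Tsironis [1] showed that the Weierstrass solution for a localized initial condition degenerates at two nonzero values of $\chi$. One is $-2N$, and the other is the real root $\chi_c$ of a cubic. For $N>4$ the motion is hyperbolic at $\chi_c$ and trigonometric at $-2N$, where it was called a linear breather. In the trimer the two roles are exchanged. These dynamical results all concern motion with built-in symmetry.

Confinement by energy conservation is a known idea. Hennig, Dorignac and Campbell [7] applied it to the open trimer through a Peierls–Nabarro landscape. Shi and Wong [8] recently used it to obtain sufficient, but not sharp, trapping conditions on paths and cycles. Arezzo et al. [9] determined when the energy surface is connected if hopping is neglected.

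Chaos in the trimer has been studied numerically [2,10], and by Melnikov's method when one site is weakly coupled [11]. We know of no earlier exact trapping criterion for arbitrary initial conditions of Eq. (1), and of no proof of its nonintegrability at all $N$ and $\chi$. We obtain both below. The general tools come from differential Galois theory [12–14] and from the theory of saddle-center loops [15–18].

## III. Nonlinear localization for arbitrary initial conditions

Let $D$ be the set of states with $|\psi_1|>|\psi_n|$ for all $n>1$. We call a state in $D$ *robustly self-trapped* if there is a $\delta>0$ such that its trajectory stays in $D$ forever under every Hamiltonian $H+K$ with $|K|<\delta$. Here $K$ is smooth, static and invariant under the global phase.

### A. Stationary states and the trapping criterion

A stationary state obeys $S+g|\psi_n|^2\psi_n=\mu\psi_n$. If $S=0$, at least two sites are occupied and all occupied sites have equal moduli, so the state is outside $D$. Otherwise we take $S>0$. The amplitudes are then real roots of $gx^3-\mu x+S$, whose three roots sum to zero.

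Let $\Phi_k(w)$ be the normalized real state with amplitude $a$ on the first $k$ sites and $b$ on the other $l=N-k$, where $w=a/b$. Let $h_k(w)$ be its energy. For $w\neq1$ it is stationary when $S=gab(a+b)$, and then $\mu=g(a^2+ab+b^2)$. This condition reads $g=G_k(w)$, with

$$G_k(w)=\frac{(kw+l)(kw^2+l)}{w(w+1)}=k^2w+k(l-k)+\frac{l^2}{w(w+1)}+\frac{k^2}{w+1}. \tag{2}$$

For $w>0$ the function $G_k$ is strictly convex, with $G_k(1)=N^2/2$ and $G_k'(1)=\tfrac34(k^2-l^2)$. For $w>1$ it increases with $k$. Differentiating the energy gives

$$\operatorname{sign}h_k'(w)=\operatorname{sign}\big[(w-1)(g-G_k(w))\big]. \tag{3}$$

Put $g_f=\min_{w>0}G_1$. For $g>g_f$ let $w_-<w_+$ be the positive roots of $G_1=g$, so that $w_+>1$. Let $v$ be the largest root of $G_2=g$, provided there is a root $\ge1$. Define

$$\hat w=\max(w_-,1),\qquad a_*=\frac{\hat w}{\sqrt{\hat w^2+M}},\qquad E_*=\max\{h_1(\hat w),\,h_2(v)\}, \tag{4}$$

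omitting $h_2(v)$ when $v$ does not exist. For $g<0$ put $E_*=g/4$.

**Result 1.** *A state $\psi\in D$ is robustly self-trapped if and only if*

- *for $g>0$: $\;g>g_f$, $\;H(\psi)>E_*$ and $|\psi_1|>a_*$;*
- *for $g<0$: $\;H(\psi)<E_*$.*

The proof occupies the next two subsections.

### B. The criterion is sufficient

Under $H+K$ the value of $H$ changes by less than $2\delta$. It is therefore enough to bound $H$ on the boundary of the trapping region.

For $g<0$, on the boundary of $D$ every $|\psi_n|^2\le1/2$. Hence $\sum|\psi_n|^4\le1/2$ and $H\ge g/4$, as required.

For $g>g_f$ we first establish a connection property.

**(P)** *Let $\Phi_k(w)$ be stationary with $w>1$, and let $1\le j\le k$. Then $\Phi_k(w)$ is joined to $\Phi_j(\bar w_j)$ by a path on which $H\ge h_k(w)$. Here $\bar w_j$ is the largest root of $G_j=g$.*

Let $x^0=\Phi_k(w)$, with amplitude sum $S_0$. Since $S^2\ge2S_0S-S_0^2$, every normalized real state $x$ satisfies

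$$H(x)-h_k(w)\ge\sum_n\big[U(x_n)-U(x_n^0)\big],\qquad U(x)=2S_0x-\mu x^2+\tfrac12gx^4 .$$

Now $U'=2g(x-a)(x-b)(x+a+b)$, so $U(x)\ge U(a)$ for all $x\ge b$. We may thus redistribute the norm of the first $k$ sites, keeping their amplitudes $\ge b$, until we reach $\Phi_j(w')$ with $w'\ge w$. Since $G_j(w)\le g$, convexity and Eq. (3) show that $h_j$ increases as $w'$ moves to $\bar w_j$. This proves (P).

Let $R=\{\psi\in D:|\psi_1|>a_*\}$. We show that $H\le E_*$ on the boundary of $R$. Replacing each $\psi_n$ by $x_n=|\psi_n|$ cannot lower $H$, so we consider nonnegative states. The boundary has two parts.

*The slice $x_1=a_*\ge x_n$.* If $\hat w=1$, this is just the uniform state, with energy $h_1(1)$. Otherwise put $a=a_*$, $b=a/\hat w$ and $S_0=a+Mb$. Normalization gives

$$\Delta\equiv\sum_{n>1}(x_n-b)^2=2b(S_0-S),\qquad \sum_{n>1}(x_n^4-b^4)=\sum_{n>1}(x_n^2-b^2)^2\le(a+b)^2\Delta .$$

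Using $S_0=gab(a+b)$ we obtain

$$h_1(\hat w)-H\ge\frac{\Delta}{2b}\big[S_0+S-gb(a+b)^2\big]=\frac{\Delta}{2b}\Big[S-\frac{bS_0}{a}\Big].$$

The last bracket is nonnegative, because $aS\ge\sum x_n^2=1$ and $bS_0=ab+Mb^2\le1$.

*The wall $x_1=x_2\ge x_n$, $x_1\ge a_*$, and its permutations.* The ascending gradient flow of $H$ on the unit sphere preserves equalities between amplitudes, and hence their order. It also preserves nonnegativity, since $S>0$. A maximum of $H$ on the wall therefore either lies on the slice or is stationary. In the second case it is a permutation of some $\Phi_k(w)$ with $k\ge2$ and $w>1$. By (P) its energy is at most $h_2(v)$.

This proves sufficiency.

### C. The criterion is necessary

Let $\sigma=\operatorname{sign}g$. We need the following fact.

**(Q)** *In $D$ the function $\sigma H$ has no local minimum and at most one local maximum $\Phi_+$, which exists only if $g<0$ or $g>g_f$. This maximum is connected, within $\{\sigma H\ge\sigma E_*\}$, to a point outside $D$.*

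*Case $g>0$.* At a real stationary state, an imaginary displacement $i\zeta$ has second variation

$$\Big(\sum_n\zeta_n\Big)^2-S\sum_n\frac{\zeta_n^2}{x_n}.$$

The cubic has one negative root, and this root has the largest modulus. In $D$, therefore, $x_2$ and $x_3$ are positive, and $\zeta=(0,1,-1,0,\dots)$ lowers $H$. If $x_1<0$, then $\zeta=(1,0,\dots)$ raises $H$. A local maximum is thus positive, and by Eq. (3) it is $\Phi_+=\Phi_1(w_+)$ with $g>g_f$.

If $E_*=h_1(\hat w)$, the path $\Phi_1(w)$, $1\le w\le w_+$, joins $\Phi_+$ to the uniform state with $H\ge E_*$. Otherwise (P) joins $\Phi_+$ to $\Phi_2(v)$.

*Case $g<0$.* The cubic has one positive root, and it has the largest modulus. In $D$ it must occur on site 1 only. If two different negative roots occurred on the other sites, we would have $S\le0$. So the state is $\Phi_1(-u)$ with $u>M$. The function

$$|G_1(-u)|=\frac{u-M}{u-1}\Big(u+\frac Mu\Big)$$

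is increasing there, so $D$ contains at most one stationary state.

Real states supported on three sites with $S=0$ all have $H=g/4$. They join $(1,-1,0,\dots)/\sqrt2\notin D$ to $(2,-1,-1,0,\dots)/\sqrt6\in D$. The latter is not stationary, so it lies in the closure of $D\cap\{H<g/4\}$. Each component of that set contains a local minimum of $H$. Hence the set is connected and contains the unique stationary state $\Phi_+$. This proves (Q).

Now let $\psi\in D$ have energy $E$. Choose a small $\delta$ such that $E\pm\delta$ are not critical values of $H$. Let $\Gamma$ be the component of $\{|H-E|\le\delta\}$ containing $\psi$.

Suppose first that $\Gamma\subset D$. In the coordinates $\psi_n/\psi_1$ the set $D$ is a polydisc, and so is convex. The outer boundary component of $\Gamma$ therefore encloses a compact region $\Gamma'$ with $\Gamma\subset\Gamma'\subset D$. On that boundary $H$ has a constant value $E'$.

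By (Q), $\sigma H>\sigma E'$ inside $\Gamma'$, and $\Gamma'$ contains $\Phi_+$. Thus $\Gamma'$ is a whole component of $\{\sigma H\ge\sigma E'\}$. Since it lies in $D$, (Q) forces $\sigma E>\sigma E'>\sigma E_*$. For $g>0$ it contains $\Phi_+\in R$ and cannot meet the boundary of $R$, so $\psi\in R$. The criterion then holds.

If the criterion fails, therefore, $\Gamma$ contains a point $\psi'\notin D$ for every such $\delta$. Let $O$ be the component of $\{|H-E|<2\delta\}$ containing $\Gamma$. Compactly supported canonical transformations of a connected symplectic manifold act transitively on pairs of distinct points [19]. Choose one, $\Theta$, supported in $O$, that sends two points of a nonstationary trajectory in $O$ to $\psi$ and $\psi'$. The Hamiltonian $H\circ\Theta^{-1}$ differs from $H$ by less than $4\delta$, and its flow carries $\psi$ to $\psi'$. This completes the proof of Result 1.

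### D. Localized initial condition

The state $\psi=(1,0,\dots,0)$ has $H=1+g/2$. For $g<0$ the criterion becomes $g<-4$.

For $g>0$, substituting $g=G_1(w)$ gives

$$h_1(w)-1-\frac g2=\frac{M\,P(w)}{2w(w+1)(w^2+M)},\qquad P(w)=2w^3+2w^2+(M-1)w-M(M-1). \tag{5}$$

The polynomial $P$ increases for $w>0$ and has one positive root $w_c$. Put $g_c=G_1(w_c)$.

The sign of $G_1'$ is that of $w^3(w+2)-M^2(2w+1)$. This is negative at $w_c$, because $2w_c^2(w_c+1)<M^2$. So $w_c=w_-(g_c)$. Since $w_-$ decreases with $g$, we have $h_1(w_-)<1+g/2$ exactly when $g>g_c$.

*$N=3$.* Here $\Phi_2(w)$ is a permutation of $\Phi_1(1/w)$. Hence $E_*=h_1(w_-)$ for all $g>g_f$, and the threshold is $g_c$.

*$N\ge4$.* Now $P(1)=4-(N-2)^2\le0$, so $w_c\ge1$ and the criterion fails for $g\le g_c$. For $g>g_c$ it remains to check that $h_2(v)<1+g/2$. This also covers the case $w_-<1$, in which $h_1(1)\le h_2(v)$ by Eq. (3). With $l=N-2$, the difference $1+g/2-h_2(v)$ is a positive multiple of

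$$4v^5+(2l-4)v^4-4v^3+2l(l-3)v^2+l^2(l-1).$$

This is positive for $l\ge3$. For $l=2$ it equals $4(v^3-1)(v^2-1)$, and $v>1$ because $g>g_c=8$.

At $g_c$ the symmetric energy curve through the localized state contains a stationary point, so the discriminant of Ref. [1] vanishes. Thus $\chi_c=-g_c$. For example, $g_c\approx6.04,\ 8,\ 19.33$ for $N=3,4,10$. We conclude:

**For every $N\ge3$, the single-site state is robustly self-trapped if and only if $\chi<\chi_c(N)$ or $\chi>4$.**

In this range trapping survives any Hermitian change of the bonds and site energies with operator norm below $\frac12|1+g/2-E_*|$. The threshold $\chi=4$ does not depend on $N$ and leaves no trace in the symmetric solution. In the trimer, the negative threshold is the trigonometric point $-6.04$ and not the hyperbolic point $-6$.

## IV. Symmetry-breaking dynamics

### A. The transverse equations

Consider any solution with $\psi_2=\dots=\psi_N$, and write its energy as $H=1+g/2+M\varepsilon$. The localized solution has $\varepsilon=0$. Define

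$$\rho=|\psi_2|^2,\quad q=\frac{gN\rho}{4},\quad\beta=\frac{g-N+2}{2},\quad\Omega=\frac{g+N}{2},\quad\kappa=\sqrt{1+\frac8N}.$$

Energy conservation and Eq. (1) give

$$\operatorname{Re}\frac{\psi_1}{\psi_2}=\beta-q+\frac{\varepsilon}{2\rho},\qquad \dot\rho=2\rho\operatorname{Im}\frac{\psi_1}{\psi_2}. \tag{6}$$

From these we recover the known elliptic motion [1,5],

$$\dot\rho^2=4\rho(1-M\rho)-\big[\varepsilon+2\rho(\beta-q)\big]^2. \tag{7}$$

For $\varepsilon=0$ this is

$$\dot q^2=-4q\,C(q),\qquad C(q)=q(q-\beta)^2+Mq-\frac{gN}{4}. \tag{8}$$

Write $\psi_2=re^{i\theta}$, where the real factor $r$ may change sign. Symmetry-breaking perturbations are sums of terms $\delta\psi_n=\xi_ne^{i\theta}(X+iY)$, with real constants $\xi_n$ such that $\xi_1=0$ and $\sum\xi_n=0$. They leave $S$ unchanged and decouple from the symmetric perturbations. Linearizing Eq. (1) and using $\dot\theta=-\operatorname{Re}(S/\psi_2)-g\rho$, we find $N-2$ copies of

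$$\dot X=-AY,\qquad\dot Y=BX,\qquad A=\Omega-q+\frac{\varepsilon}{2\rho},\qquad B=A-(\kappa^2-1)q. \tag{9}$$

### B. The solvable point $\chi=N$ and nonintegrability

For the localized solution at $\chi=N$ we have $\Omega=\varepsilon=0$. Equation (9) then integrates to

$$\kappa X+iY=(\kappa X_0+iY_0)\exp\Big(-i\kappa\int_0^\tau q\,d\tau'\Big). \tag{10}$$

No linearized symmetry-breaking perturbation ever grows by more than the factor $\kappa$. This is the only solvable case along an elliptic solution.

**Result 2.** *Suppose the quartic in Eq. (7) has distinct roots. Unless $\varepsilon=0$ and $\chi=N$, the differential Galois group of Eq. (9) is $SL_2(\mathbb C)$, so the equation cannot be solved by quadratures. For every $N\ge3$ and $\chi\ne0$, Eq. (1) does not have $N-1$ independent commuting first integrals meromorphic in the density matrix $\psi_m\psi_n^*$.*

We continue to complex time. The elliptic function $q$ has two simple poles per cell, near which $q\simeq\pm i/[2(\tau-\tau_0)]$. Equation (9) has exponents $\pm\kappa/2$ at each of them.

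The number $\kappa$ is irrational. Indeed, $N(N+8)$ equals 33 and 48 for $N=3,4$, and lies strictly between $(N+3)^2$ and $(N+4)^2$ for $N\ge5$.

The only other singularities are the zeros of $\rho$ when $\varepsilon\ne0$. There the perturbation $\delta\psi_n$ and its continued conjugate are regular, and $(X,Y)$ merely changes sign on a circuit. All singularities are regular, so the Galois group is the Zariski closure of the monodromy group.

An infinite proper algebraic subgroup of $SL_2(\mathbb C)$ preserves a line or a pair of lines [14]. Suppose it preserves a line, spanned by a solution $(X,Y)$. Then $\dot X/X$ is elliptic. Its residues are $\pm\kappa/2$ at the two poles and lie in $\frac12\mathbb Z$ elsewhere. They sum to zero, so the signs at the two poles are opposite. Time reversal about a turning point of $\rho$ exchanges the poles and gives a second invariant line.

In either case, then, there is an invariant pair of lines, spanned by $(X_1,Y_1)$ and $(X_2,Y_2)$. The local monodromy at a pole has trace $2\cos\pi\kappa\neq0$, so it cannot exchange them. The two solutions therefore have exponents $\kappa/2$ and $-\kappa/2$, in some order, at each pole. Put

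$$F_1=X_1X_2,\qquad F_2=X_1Y_2+X_2Y_1,\qquad F_3=Y_1Y_2 .$$

These functions obey

$$\dot F_1=-AF_2,\qquad \dot F_3=BF_2,\qquad \dot F_2=2(BF_1-AF_3).$$

The sum $F_1+F_3$ is single valued up to sign and bounded at the poles. It is also regular at the zeros of $\rho$, because it is the polarization of $X^2+Y^2\propto\delta\psi_n\delta\psi_n^*$. Its square is thus an elliptic function without poles, and so is constant.

It follows that $(B-A)F_2=0$, and hence $F_2=0$. Then $F_1$ and $F_3$ are constants, not both zero, with

$$A(F_1-F_3)=(\kappa^2-1)qF_1 .$$

So $A$ is a constant multiple of $q$, which forces $\Omega=\varepsilon=0$.

For the last assertion we use the theorem of Morales-Ruiz and Ramis [13], which extends that of Ziglin [12]. It states that if a Hamiltonian system is meromorphically Liouville integrable near a complex trajectory, then the Galois group of its variational equation has an abelian identity component.

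Our complexified phase space consists of the rank-one matrices of unit trace. By Eq. (6), the symmetric solutions are elliptic curves in it with the poles removed. The roots of the quartic are distinct for large $\varepsilon$, and hence for all but finitely many $\varepsilon$. Choose such an $\varepsilon\ne0$. Up to signs, a block of the variational monodromy is then Zariski dense in $SL_2(\mathbb C)$, which excludes integrability.

### C. The trigonometric transition $\chi=-2N$

**Result 3.** *For every $N\ge5$ the linear breather of Ref. [1] is linearly stable against all symmetry-breaking perturbations.*

At $g=2N$ we have $C=(q-2)(q-N/2)^2$. Put

$$d=N/2-q,\qquad u=\sqrt{1-4/N}.$$

Equation (8) gives the period $T=2\pi/(Nu)$ and $\int_0^Td\,d\tau=\pi$. Also $A=d+N$ and $B=\kappa^2d+N-4$, with $0<B\le A$. Their integrals over a period are

$$I_A=\pi(1+2/u),\qquad I_B=\pi\big[3+2u(1-u)\big]>3\pi. \tag{11}$$

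We show that in one period all solutions turn through angles strictly between the same two consecutive multiples of $\pi$. The period map then has no real eigenvector, so it is conjugate to a rotation.

#### 1. $N\ge8$

The polar angle of $(X,Y)$ advances at a rate between $B$ and $A$. Its total advance lies between $I_B>3\pi$ and $I_A$. Since $u>2/3$, we have $I_A<4\pi$.

#### 2. $5\le N\le7$

We use the angle $\vartheta$ of $(\sqrt B\,X,\sqrt A\,Y)$, which equals the polar angle at $\tau=0$ and $\tau=T$. It obeys

$$\dot\vartheta=\sqrt{AB}+\tfrac14\sin2\vartheta\,\frac{d}{d\tau}\ln\frac AB,\qquad \frac{d}{d\tau}\ln\frac AB=-\frac{12\,\dot d}{AB}. \tag{12}$$

Let $r_0=\min(B/A)$. Over a period, the second term contributes at most $\frac12\ln(1/r_0)$ in modulus. For the first term,

$$\frac{I_B+\sqrt{r_0}\,I_A}{1+\sqrt{r_0}}\le\int_0^T\sqrt{AB}\,d\tau\le\sqrt{I_AI_B}.$$

The lower bound follows from $(\sqrt A-\sqrt B)(\sqrt B-\sqrt{r_0A})\ge0$, and the upper bound is the Cauchy–Schwarz inequality.

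*$N=5$.* Here $r_0=23/55$. The integral lies between $4.27\pi$ and $4.38\pi$, and the correction is below $0.14\pi$. The advance lies in $(4\pi,5\pi)$.

*$N=7$.* Here $r_0=87/119$. The integral is below $3.75\pi$, and the correction is below $0.06\pi$. The advance lies in $(3\pi,4\pi)$.

*$N=6$.* Write $\dot\vartheta=\sqrt{AB}\,(1+f\sin2\vartheta)$. The function $f$ has a fixed sign on each half period. Since $|\dot d|\le2d$ and $d\ge1$,

$$|f|\le\frac{6d}{(AB)^{3/2}}\le6\Big(\frac3{91}\Big)^{3/2}<0.036 .$$

An advance of $2\pi$ in a half period would require $\int\sqrt{AB}\,d\tau\ge2\pi-0.072>1.977\pi$ over that half period. But this integral is at most $\frac12\sqrt{I_AI_B}<1.974\pi$. The total advance therefore lies in $(3\pi,4\pi)$.

### D. The hyperbolic transition $\chi=\chi_c$

**Result 4.** *Let $N\ge15$. At $\chi=\chi_c$ there are Smale horseshoes with orbits passing arbitrarily close to the single-site state. As $\chi\uparrow\chi_c$, the localized solution passes through infinitely many intervals of exponential transverse instability, alternating with intervals of linear stability.*

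#### 1. The homoclinic loop

Put $g=g_c$ and $w=w_c$. Equation (6) places the double root of $C$ at $q_*=\beta-w$. Comparing coefficients gives

$$C=(q-q_*)^2(q-q_3),\qquad q_*=\frac{w^2+M}{2w},\qquad q_3=2w,\qquad\Omega=M+w+q_* .$$

Writing $M=3s^2$, we find $P(s)=-s(s-1)(9s^2+4s-1)<0$. So $3w^2>M$, which means $q_*<q_3$. The localized solution is

$$\frac1{q_*-q}=\alpha\cosh\lambda\tau+\alpha',\qquad\lambda=2\sqrt{q_*(q_3-q_*)}, \tag{13}$$

where $\alpha+\alpha'=1/q_*$ and $\alpha-\alpha'=1/(q_3-q_*)$.

We need some bounds that are uniform in $N$. Let $y=M/w$, which exceeds 1 because $2w^3<M^2$. The equation $P(w)=0$ becomes

$$2w^2-(y-2)(y+1)w+y-1=0 .$$

Hence $2w<(y-2)(y+1)$, and

$$M<\tfrac12y(y-2)(y+1),\qquad \frac\Omega w=y+\frac32+\frac y{2w}>y+\frac32+\frac1{y-1}. \tag{14}$$

For $N\ge15$ this gives $y>3.6$ and $q_3<0.365\,\Omega$. Also $\kappa^2\le23/15$.

In particular $A$ and $B$ are positive at $q_*$. The loop is therefore homoclinic to a saddle-center, with transverse frequency $\omega=\sqrt{AB}\,|_{q_*}$.

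#### 2. The loop scatters nontrivially

Let $L$ be the limit of the matrix of Eq. (9) as $\tau\to\pm\infty$. Frobenius expansions in $e^{\mp\lambda\tau}$ give fundamental matrices $J_\pm(\tau)e^{\tau L}$. The factors $J_\pm$ are holomorphic in $\pm\operatorname{Re}\tau>0$, have period $2\pi i/\lambda$, and tend to the identity. Along the real axis,

$$J_-e^{\tau L}=J_+e^{\tau L}\mathcal M ,$$

which defines the scattering matrix $\mathcal M$. We prove that $\mathcal M$ does not commute with $L$, using the link between scattering and monodromy exploited in Ref. [16].

The poles of $q$ lie at $\tau=is$ with $s$ real. There are two of them, $s_0<s_1$, in $0<s<2\pi/\lambda$. Suppose that $\mathcal M$ commutes with $L$. Then $J_-=J_+\mathcal M$ near $\tau=0$, and by periodicity also near $2\pi i/\lambda$. Every solution is then single valued on a circuit enclosing both poles. The two local monodromies are mutually inverse, so the solution with exponent $-\kappa/2$ at $s_0$ has exponent $+\kappa/2$ at $s_1$.

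For this solution set $z=(Y-i\kappa X)/(Y+i\kappa X)$. With a prime denoting $d/ds$, it obeys the real equation

$$z'=Wz-\eta(1+z^2),\qquad W=2\kappa q-\nu, \tag{15}$$

where $\nu=\Omega(\kappa+1/\kappa)$ and $\eta=\frac12\Omega(\kappa-1/\kappa)$. Moreover $z$ is analytic and vanishes at both ends of $[s_0,s_1]$. Its slope is $c=\eta/(\kappa-1)$ at $s_0$ and $-\eta/(\kappa+1)$ at $s_1$.

Write $z=\tan\varphi$ with $\varphi(s_0)=0$, so that

$$\varphi'=\tfrac12W\sin2\varphi-\eta .$$

The angle crosses multiples of $\pi/2$ only downwards. It ends at a multiple of $\pi$, which it approaches from above. We derive two incompatible conclusions about this final value.

Between the poles, $q$ falls from $+\infty$ to $q_3$ and rises again. Equation (8) gives

$$2(q-q_3)^2\le|q'|\le2q^{3/2}(q-q_3)^{1/2}.$$

Integrating, we find that the half-length of the segment is at least $1/q_3$. At distance $\ell$ from the nearer end,

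$$\frac1{2\ell}\le q\le q_3+\frac1{2\ell}. \tag{16}$$

*First, $\varphi(s_1)\le-\pi$.* It suffices to show that $\varphi$ becomes negative. Suppose instead that $z>0$ for $0<\ell=s-s_0\le1/q_3$. Put $\nu_3=\nu-2\kappa q_3>0$, so that $W\le\kappa/\ell-\nu_3$. Equation (15) gives

$$\big(z\ell^{-\kappa}e^{\nu_3\ell}-c\ell^{1-\kappa}\big)'\le-\eta\ell^{-\kappa}\big(e^{\nu_3\ell}-1\big).$$

The expression in parentheses on the left tends to zero with $\ell$, since $z=c\ell+O(\ell^2)$ and $\kappa<2$.

Integrate up to $\ell=1/q_3$. By Eq. (14) and $\kappa<5/4$, we have $\nu_3/q_3>x\equiv y-1>2$. We obtain

$$\frac1{\kappa-1}>\sum_{n\ge1}\frac{x^n}{n\,n!}>x+\frac{x^2}4+\frac{x^3}{18}+\frac{x^5}{600}.$$

On the other hand, $\kappa\le1+4/N$ and Eq. (14) give

$$\frac1{\kappa-1}=\frac{N(\kappa+1)}8\le\frac{M+3}4<\frac{x^3+2x^2-x+4}{8}.$$

Together these imply $\frac98x-\frac12+\frac1{600}x^5<\frac5{72}x^3$. But for $x>2$ the left side exceeds

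$$\frac{7x}8+\frac{x^5}{600}\ge2\sqrt{\frac7{4800}}\;x^3>\frac5{72}x^3 ,$$

which is a contradiction.

*Second, $\varphi(s_1)>-\pi$.* The inequality $W\ge-2\eta$ holds exactly when $q\ge\Omega/\kappa^2$. This defines two end zones of equal length $\ell_e$. Put $\ell_a=(2-\kappa)/\nu$. The bounds above give

$$\ell_e\le\frac1{2(\Omega/\kappa^2-q_3)}<\frac{1.75}\Omega,\qquad\ell_a>\frac{0.35}\Omega,\qquad\eta<0.22\,\Omega .$$

On $0<\ell<\ell_a$ compare $z$ with $z_0=c\ell(1-\ell/\ell_a)$. Since $W\ge\kappa/\ell-\nu$,

$$Wz_0-\eta(1+z_0^2)-z_0'\ge c\ell^2(\nu/\ell_a-\eta c)\ge0,$$

where we used $\eta c\le(\kappa-1)\Omega^2<\nu^2\le\nu/\ell_a$. Consequently

$$(z-z_0)'\ge\big[\kappa/\ell+O(1)\big](z-z_0),$$

with a coefficient equal to $W-\eta(z+z_0)$. As $z-z_0=O(\ell^2)$ and $\kappa<2$, integration from $\ell=0$ gives $z\ge z_0$. So $\varphi\ge0$ up to $\ell_a$.

In the rest of the first zone $W\le\kappa/\ell$. While $-\pi/2<\varphi<0$ we thus have $|\varphi|'\le\kappa|\varphi|/\ell+\eta$, and

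$$|\varphi|\le\eta\ell_e\int_1^5t^{\kappa-2}dt<0.385\times4(5^{1/4}-1)<\frac\pi4 .$$

In the middle zone $\varphi$ cannot fall through $-\pi/4$, because there $\varphi'=-W/2-\eta>0$.

In the last zone $\varphi'\ge-2\eta$ whenever $-\pi\le\varphi\le-\pi/2$. Crossing this range requires a length of at least $\pi/(4\eta)$, which exceeds $\ell_e$. Hence $\varphi(s_1)>-\pi$.

The two conclusions contradict each other. So $\mathcal M$ does not commute with $L$. In coordinates where $e^{\tau L}$ is a rotation, $\mathcal M$ is not a rotation.

#### 3. Horseshoes and instability intervals

The invariant subspace $\psi_3=\dots=\psi_N$ is an analytic Hamiltonian system with two degrees of freedom. It contains the loop (13) in an invariant symplectic surface, with normal equation (9).

For such a saddle-center loop the following theorem holds [15–17]. If the scattering matrix is not a rotation, every sufficiently small periodic orbit in the center manifold has a transverse homoclinic orbit near the loop, within its own energy level. These orbits generate horseshoes. They approach the loop, and hence the single-site state, as the periodic orbit shrinks.

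The instability intervals arise by the mechanism of Ref. [18]. At the transition,

$$\partial_gC(q_*)=\frac{w^2+M}2-\frac N4>0 .$$

For $g$ slightly above $g_c$, the double root therefore splits into two real roots at distance of order $\sqrt{g-g_c}$. The period $T$ is continuous in $g$ and diverges logarithmically.

The coefficients of Eq. (9) converge to those on the loop in $L^1(-T/2,T/2)$. On bounded intervals this is continuous dependence on $g$. For the tails, let $q_1$ be the turning point and $\tilde q_3$ the largest root of $C$. Equation (8) gives

$$(q_1-q)\,|d\tau|\le\frac{|dq|}{2\sqrt{q(\tilde q_3-q)}},$$

so the tails of $q_1-q$ are uniformly small. In addition, $|q_1-q_*|\,T\to0$ and $(g-g_c)\,T\to0$.

The propagator along the loop is bounded. Gronwall's inequality then shows that the trace of the period map is

$$\operatorname{tr}\big(e^{TL}\mathcal M\big)+o(1)=\Lambda\cos(\omega T+\vartheta_0)+o(1),$$

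where $\vartheta_0$ is a constant and $\Lambda$ is the sum of the singular values of $\mathcal M$. Since $\mathcal M$ has unit determinant and is not a rotation, $\Lambda>2$. As $T\to\infty$ the trace enters and leaves the interval $[-2,2]$ infinitely often. This proves Result 4.

## V. Conclusions

The exact solution of Ref. [1] describes one trajectory in a symmetric subspace. Result 1 gives a necessary and sufficient trapping criterion on the whole phase space, for every network size $N\ge3$ and both signs of the nonlinearity. It shows that $\chi_c$ is a sharp self-trapping threshold for all these sizes, including the trimer, and it reveals a second threshold at $\chi=4$.

The two transitions respond differently when the symmetry is broken. The trigonometric solution is linearly stable for every $N\ge5$. The hyperbolic solution, for $N\ge15$, is accompanied by chaos and by an infinite sequence of instabilities. At $\chi=N$ the transverse motion is exactly solvable, but the network itself is never meromorphically integrable for $N\ge3$ and $\chi\neq0$.

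Three limitations remain. The necessity part of Result 1 uses perturbations that are small in magnitude, with no bound on their derivatives, so it does not assert that unperturbed trajectories escape. Result 3 concerns linear stability only. Finally, our estimates in Result 4 do not cover $5\le N\le14$.
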